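\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{\pi}}
\newcommand{\hi}{\overline{\pi}}

\begin{document}

\title{Sorting and Grading with Many Productive Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bizzotto and Vigier (2025) show that if a graduate's productive value is either high or low, an optimal school system has at most two tiers. We extend their theorem to any number $k$ of productive values, keeping pass/fail grading and assuming monotone likelihood ratios. With a continuum of students, every optimal system has at most $k$ tiers, and its grading rules are totally ordered by leniency. The bound is attained for every $k$. With finitely many students the same holds for $k\le 3$, and there are at most $2k-3$ tiers for larger $k$. Two features of the binary case do not survive: higher tiers may be graded more toughly, and tiers may overlap in ability.
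\end{abstract}

\section{Introduction}

How many tracks should a school system have? \citet{BV}, henceforth BV, give a striking answer. In their model a student's productive value depends on his ability and effort, employers see only his school and a noisy pass/fail grade, and a planner decides who attends which school and how each school grades. BV's main theorem says that, however diverse the students, an optimal system has at most two tiers. When there are two, the weaker students are graded toughly and the stronger students leniently.

That theorem assumes that productive value is binary. BV compare two particular grading rules in an example with three values, but they do not describe optimal systems there, and they point out that grading rules then lack a natural ranking by leniency. In this paper we allow any number $k$ of productive values. Grades remain pass or fail, and ability and effort raise productive value in the likelihood ratio order.

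The analysis has two parts.
\begin{itemize}
\item Within a school, effort is maximized by setting a standard and making all grading errors on one side of it. A \emph{tough} rule never passes a student below the standard, and a \emph{lenient} rule never fails a student who meets it. There are $2k-2$ such rules, and schools that use the same one should be merged.
\item Across schools, these rules cannot be combined freely. If a tough school has a lower standard than a lenient school, the planner gains by drawing students from both into a new school that has the standard of one and the direction of errors of the other. This has no counterpart with two values, where only one standard exists, and it is our main step.
\end{itemize}
Together, the two parts show that the rules used in an optimal system are totally ordered by leniency and that there are at most $k$ tiers (Theorem \ref{thm:main}). For every $k$, there are economies that require exactly $k$ tiers (Theorem \ref{thm:sharp}). Setting $k=2$ gives back BV's theorem.

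The second part requires that a small representative group can be taken out of a school. This is possible with a continuum of students, or when students are assigned by lottery. For finite populations without lotteries we prove the bound $k$ when $k\le3$. When $k\ge4$ we prove the bound $2k-3$, and show that the loss per student from using only $k$ schools vanishes as the population grows. We do not know whether indivisibility can ever make more than $k$ tiers optimal.

Our examples also show what is special to the binary case. With three values, a higher tier may be graded more toughly than a lower one. With four, tiers need not be separated by ability cutoffs. And if the likelihood ratio order is weakened to first-order stochastic dominance, three values can call for arbitrarily many tiers.

Section \ref{sec:model} sets out the model and Section \ref{sec:effort} studies effort. Section \ref{sec:optimal} contains the main theorem, Section \ref{sec:examples} the examples, and Section \ref{sec:conclusion} some open questions. The inequality behind the main step is proved in the appendix.

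\paragraph{Related Literature.}
The model is BV's, and so are three arguments that we reuse: pushing grading errors to one side, deriving the gain from merging schools from the concavity of incentives, and swapping students between schools.\footnote{See their Propositions 1 and 3 and their Theorem 1. We follow the numbering of the February 2024 version. Their three-valued example has three grades, so it is not a special case of our model.} We know of no earlier bound on the number of tiers with more than two values.

The effect of grading standards on effort is a classical subject; see \citet{Costrell}. That market incentives can be written as a covariance with a likelihood ratio is due to \citet{DJT}. The resulting grading problem, in which one maximizes the expected product of two posterior means, resembles that of \citet{RS}. \citet{BK} and \citet{SS} design signals to motivate a single agent. Here the planner also chooses the groups against which students are judged.

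Once each school's rule is optimized, the assignment of students is a persuasion problem \citep{KG} whose payoff depends on posterior means, as in \citet{DM}. Its state is ability, which may take any number of values, so bounds based on the number of states do not yield our result. The overlapping tiers of Section \ref{sec:examples} are an instance of the bi-pooling studied by \citet{KMS} and \citet{ABSY}.

\section{Model}\label{sec:model}

Each student $j$ has a type $\theta_j\in(0,\alpha)$, where $\alpha\in(0,1)$. The population is either \emph{finite}, each student having mass one, or \emph{divisible}, meaning an atomless measure space of finite mass. In the divisible case the distribution of types is arbitrary and may have atoms.\footnote{BV use a finite population for their Theorem 1 and a divisible one for their Theorem 3. A finite population assigned by lottery is equivalent to a divisible one if employers know the odds but not the realized composition of the schools.}

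There are $k\ge2$ productive values $v_1<\dots<v_k$. A student of type $\theta$ who exerts effort $e\in[0,1-\alpha]$ draws his value from $\pi(\theta+e)$, where
\[
\pi(x):=(1-x)\lo+x\hi .
\]
The probability vectors $\lo$ and $\hi$ have a strictly monotone likelihood ratio:
\begin{equation}\tag{MLR}\label{mlr}
\lo_i\hi_{i'}>\lo_{i'}\hi_i\qquad\text{whenever } i<i'.
\end{equation}
We write $\E_x$ for expectation under $\pi(x)$ and set $\mu(x):=\E_x[v]$. For $x\in(0,1)$, $\pi(x)$ has full support, and $\ell_i:=(\hi_i-\lo_i)/\pi_i(x)$ has mean zero and is strictly increasing in $i$. Hence $\mu$ has a constant slope $\delta=\E_x[\ell v]>0$. Effort costs $c(e)$, where $c'(0)=0$, $c''>0$, $c'''\ge0$ and $c'(1-\alpha)>\delta$.

Fix $b\in(0,1)$ and put $\beta:=1-b$. A \emph{grading rule} $G$ is a non-decreasing vector $g\in[0,1]^k$ with $0<g_k-g_1\le b$, where $g_i$ is the probability that a student of value $v_i$ passes. A \emph{school system} is a measurable partition of the population into finitely many schools of positive mass, with a rule $G_s$ for each school $s$. School $s$ has mass $m_s$ and average type $\bar\theta_s$. Employers know $\bar\theta_s$ and $G_s$. They see a student's school and grade and pay his expected value. A student maximizes his expected wage less his cost of effort.

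BV's model is the case $k=2$, $v=(0,1)$, $\lo=(1,0)$, $\hi=(0,1)$, in which \eqref{mlr} holds automatically.

\section{Equilibrium Effort}\label{sec:effort}

We first show that each school has a unique equilibrium effort. We then find the rules that can maximize it, and finally ask when students from two schools should be mixed.

Consider a school with average type $\bar\theta$ and rule $G$. If employers expect effort $\hat e$, they regard its students' values as drawn from $\pi(x)$, where $x=\bar\theta+\hat e$. Let $P(x):=\E_x[g]$ be the pass rate, and let $q^+(x)$ and $q^-(x)$ be the wages after a pass and a fail. Whatever his type, a student's expected wage is affine in his own effort, with slope
\begin{equation}\label{eq:B}
B(G,x):=P'\cdot(q^+-q^-)=\frac{\E_x[\ell g]\;\E_x[(v-\mu)g]}{P(1-P)}>0 .
\end{equation}
An \emph{equilibrium effort} is an effort that is optimal when employers expect it.

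\begin{lemma}\label{lem:eq}
For every rule $G$, the function $B(G,\cdot)$ is strictly concave and less than $\delta$ on $(0,1)$. Each school has a unique equilibrium effort $\xi(\bar\theta,G)$, and $B(G,\bar\theta+e)-c'(e)$ has the sign of $\xi(\bar\theta,G)-e$.
\end{lemma}

\begin{proof}
For a non-zero $h\in[0,1]^k$, differentiation gives
\begin{equation}\label{eq:gamma}
\frac{d}{dx}\frac{\E_x[vh]}{\E_x[h]}=\frac{\gamma(h)}{\E_x[h]^2},\qquad
\gamma(h):=\sum_{i<i'}h_ih_{i'}(v_{i'}-v_i)(\lo_i\hi_{i'}-\lo_{i'}\hi_i)\ge0 .
\end{equation}
Differentiating the identity $\mu=Pq^++(1-P)q^-$ therefore yields
\begin{equation}\label{eq:residual}
B(G,x)=\delta-\frac{\gamma(g)}{P(x)}-\frac{\gamma(1-g)}{1-P(x)} .
\end{equation}
Since $g_k-g_1<1$, either $g_1g_k$ or $(1-g_1)(1-g_k)$ is positive, so $\gamma(g)+\gamma(1-g)>0$. As $P$ is affine and strictly increasing, the first claim follows. Best replies are then interior, so the equilibrium efforts are the zeros of $e\mapsto B(G,\bar\theta+e)-c'(e)$. This function is concave, starts above zero and ends below zero, which proves the rest.
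\end{proof}

We call $x=\bar\theta+\xi(\bar\theta,G)$ the school's \emph{attainment}.

For $t\in\{2,\dots,k\}$, let $\one_t$ be the indicator of $\{v\ge v_t\}$. The \emph{tough} and \emph{lenient} rules with \emph{standard} $t$ are
\[
T_t:=b\one_t,\qquad L_t:=\beta+b\one_t .
\]
We refer to these $2k-2$ rules as \emph{cutoff rules}. When $k=2$ they are BV's $G^\star$ and $G_\star$. Let $p_t(x):=\E_x[\one_t]$ be the share of students who meet the standard, let $\Delta_t>0$ be its slope, and define
\[
H_t(x):=\Delta_t\big(\E_x[v\mid v\ge v_t]-\E_x[v\mid v<v_t]\big),\qquad f(p):=\frac{1-p}{1-bp}.
\]
Then $f'<0$, and \eqref{eq:B} becomes
\begin{equation}\label{eq:cutoff}
\begin{aligned}
B(T_t,x)&=bf(p_t)H_t=\frac{b\Delta_t\big(\E_x[v\mid v\ge v_t]-\mu\big)}{1-bp_t},\\
B(L_t,x)&=bf(1-p_t)H_t=\frac{b\Delta_t\big(\mu-\E_x[v\mid v<v_t]\big)}{1-b(1-p_t)} .
\end{aligned}
\end{equation}

We will use the following symmetry, called \emph{reflection}. Negate the values and list them in increasing order, exchange $\lo$ with $\hi$, replace $x$ by $1-x$, and exchange pass with fail. This preserves \eqref{mlr} and $B$, and exchanges $T_t$ with $L_{k+2-t}$.

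\begin{proposition}\label{prop:cutoff}
Let $x\in(0,1)$. Any rule that is not a cutoff rule has a strictly smaller $B(\cdot,x)$ than some cutoff rule. If $T_t$ maximizes $B(\cdot,x)$ then $p_t(x)\le1/2$, and if $L_t$ does then $p_t(x)\ge1/2$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Write $g=g_1+\rho h$, where $\rho=g_k-g_1$, $h_1=0$ and $h_k=1$. Put $p=\E_x[h]$ and $N=\E_x[\ell h]\,\E_x[(v-\mu)h]>0$. Then $B=\rho^2N/(P(1-P))$ with $P=g_1+\rho p$. The denominator is strictly concave in $g_1\in[0,1-\rho]$, so $B$ can be maximal only at an endpoint. There it equals
\[
\frac{\rho N}{p(1-\rho p)}\qquad\text{or}\qquad\frac{\rho N}{(1-p)(1-\rho(1-p))}.
\]
Both expressions are strictly increasing in $\rho$. So we need only consider $g=bh$ and $g=\beta+bh$, and by reflection only the former. If $k=2$, this is already a cutoff rule.

\emph{Step 2.} Let $k\ge3$. Since $\one_k\le h\le\one_2$, there is a vector $h^*=\lambda\one_t+(1-\lambda)\one_{t+1}$, with $2\le t\le k-1$ and $\lambda\in[0,1]$, that has the same mean as $h$. Replacing $h$ by $h^*$ raises the two factors of $N$ by $\E_x[(\ell-\ell_t)(h^*-h)]$ and $\E_x[(v-v_t)(h^*-h)]$. Both are positive unless $h=h^*$.

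Now let $\lambda$, and with it $p$, vary. The two factors equal $A+\ell_tp$ and $A'+(v_t-\mu)p$, where $A=\E_x[(\ell-\ell_t)^+]>0$ and $A'=\E_x[(v-v_t)^+]>0$. By partial fractions,
\[
\frac{B}{b}=C_0+\frac{AA'}{p}+\frac{C_1}{1-bp}
\]
for some constants $C_0,C_1$. This is strictly convex in $p$ if $C_1\ge0$, and strictly decreasing if $C_1<0$. So every $\lambda\in(0,1)$ is strictly worse than $\lambda=0$ or $\lambda=1$.

The last claim follows by comparing the two lines of \eqref{eq:cutoff}.
\end{proof}

A school should thus be tough when a minority of its students meet its standard, and lenient when a majority do. In either case, the grade intended for the smaller group is never given by mistake.

Next, let $w(e):=\delta e-c(e)$ be the surplus created by effort, and put $V_G(\bar\theta):=w(\xi(\bar\theta,G))$. Since $c'(\xi)=B<\delta$, the concave function $w$ is strictly increasing up to any equilibrium effort.

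\begin{proposition}\label{prop:mix}
Consider two schools with average types $\bar\theta_0,\bar\theta_1$, rules $G_0,G_1$ and attainments $x_0,x_1$. If a rule $G$ and a weight $y\in(0,1)$ satisfy
\begin{equation}\label{eq:chord}
B\big(G,(1-y)x_0+yx_1\big)>(1-y)B(G_0,x_0)+yB(G_1,x_1),
\end{equation}
then $V_G\big((1-y)\bar\theta_0+y\bar\theta_1\big)>(1-y)V_{G_0}(\bar\theta_0)+yV_{G_1}(\bar\theta_1)$. In particular, every $V_G$ is strictly concave.
\end{proposition}

\begin{proof}
Let $e_0,e_1$ be the two efforts and let $e=(1-y)e_0+ye_1$. The right side of \eqref{eq:chord} equals $(1-y)c'(e_0)+yc'(e_1)\ge c'(e)$. By Lemma \ref{lem:eq}, effort in the mixed school exceeds $e$, so its surplus exceeds $w(e)\ge(1-y)w(e_0)+yw(e_1)$.

For the last claim take $G_0=G_1=G$ and $\bar\theta_0\ne\bar\theta_1$. Then $x_0\ne x_1$, because equal attainments would give equal efforts and hence equal average types. So \eqref{eq:chord} holds by Lemma \ref{lem:eq}.
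\end{proof}

The next result is the heart of the paper. It finds a profitable mixture of two schools that grade differently, even though each grades optimally.

\begin{proposition}\label{prop:cross}
Let $t<r$ and $x_0,x_1\in(0,1)$. Suppose that $G_0=T_t$ maximizes $B(\cdot,x_0)$ and that $G_1=L_r$ maximizes $B(\cdot,x_1)$. Then \eqref{eq:chord} holds for some $y\in(0,1)$ and some $G\in\{T_r,L_t\}$.
\end{proposition}

The proof, given in the appendix, considers two new schools. The first is tough, adopts the higher standard $r$, and is mixed so that the share meeting the standard is the same as in the original tough school. The second is lenient, adopts the lower standard $t$, and matches the corresponding share in the original lenient school. We show that the sum of their two gains in \eqref{eq:chord} is positive.

\section{Socially Optimal School Systems}\label{sec:optimal}

Social welfare is expected productive value less the cost of effort:
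\[
W:=\sum_s m_s\big[\mu(\bar\theta_s)+V_{G_s}(\bar\theta_s)\big].
\]
As $\mu$ is affine, $\sum_sm_s\mu(\bar\theta_s)$ is the same in all systems. A system is \emph{socially optimal} if it maximizes $W$. A \emph{tier} is a maximal set of schools with the same average type.

\begin{theorem}\label{thm:main}
A socially optimal school system exists, and every such system has the following properties.
\begin{enumerate}
\item[(i)] Every school uses a cutoff rule, and schools with the same rule belong to the same tier.
\item[(ii)] Up to a null set, every student graded by $L_2$ has at least as high a type as every student graded by $T_k$.
\item[(iii)] If the population is divisible, or if $k\le3$, there is a standard $t^*$ such that all rules in use belong to the list
\[
T_k\le T_{k-1}\le\dots\le T_{t^*}\le L_{t^*}\le\dots\le L_2 ,
\]
where the inequalities hold coordinate by coordinate. In particular, there are at most $k$ tiers.
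\item[(iv)] If the population is finite and $k\ge4$, there are at most $2k-3$ tiers.
\end{enumerate}
\end{theorem}

\begin{proof}
For divisible populations we use Lyapunov's theorem in the form given by \citet{DWW}: as $(I_1,\dots,I_n)$ ranges over the measurable partitions of an atomless space, the vectors $\big(\int_{I_s}1\,dj,\int_{I_s}\theta_j\,dj\big)_{s=1}^n$ form a compact convex set. In particular, a school contains groups of every smaller mass that have the same average type as the school.

\emph{Existence and (i).} If a school's rule does not maximize $B(\cdot,x)$ at its attainment $x$, then by Lemma \ref{lem:eq} switching to a maximizer strictly raises effort, and hence welfare. By Proposition \ref{prop:cutoff}, maximizers exist and are cutoff rules. By Proposition \ref{prop:mix}, merging two schools with the same rule strictly raises welfare unless their average types are equal. This proves (i), and shows that there are no more tiers than rules in use.

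It also shows that every system is weakly dominated by one with only cutoff rules and at most one school per rule. A finite population has finitely many such systems. For a divisible population, a best one exists by compactness, because each $V_G$ is bounded and continuous on $(0,\alpha)$.

\emph{(ii).} We have $\gamma(T_k)=\gamma(1-L_2)=0$. By \eqref{eq:residual}, $B(T_k,\cdot)$ is strictly decreasing and $B(L_2,\cdot)$ is strictly increasing. By Lemma \ref{lem:eq}, the same is true of $V_{T_k}$ and $V_{L_2}$. If (ii) failed, a swap of equal masses of students would lower the average type of a school using $T_k$ and raise that of a school using $L_2$. Welfare would rise.

\emph{(iii), divisible populations.} Suppose that one school uses $T_t$ and another uses $L_r$, with $t<r$. Each rule maximizes $B$ at its school's attainment, so Proposition \ref{prop:cross} supplies $y$ and $G$. For small $\varepsilon>0$, remove from these schools groups of mass $\varepsilon(1-y)$ and $\varepsilon y$, each with the average type of its school. Place both groups in a new school with rule $G$. The remaining students are unaffected, so welfare strictly rises by Proposition \ref{prop:mix}, a contradiction.

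Thus every tough standard in use is at least as high as every lenient standard in use. Choose $t^*$ weakly between them. The list in (iii) contains $(k-t^*+1)+(t^*-1)=k$ rules.

\emph{(iii) for $k\le3$, and (iv).} We show that, for $k\ge3$, the rules $T_2$ and $L_k$ are never both used. Suppose they are, at attainments $x_0$ and $x_1$. By Proposition \ref{prop:cutoff},
\[
p_k(x_0)<p_2(x_0)\le\tfrac12\le p_k(x_1),
\]
so $x_0<x_1$. As $B(T_2,x_0)\ge B(T_k,x_0)$ and $f(p_2)<f(p_k)$, \eqref{eq:cutoff} gives $H_2(x_0)>H_k(x_0)$. Likewise, $B(L_k,x_1)\ge B(L_2,x_1)$ gives $H_k(x_1)>H_2(x_1)$. But by \eqref{eq:gamma}, $H_2$ is non-decreasing and $H_k$ is non-increasing, a contradiction.

So at most $2k-3$ rules are used, which proves (iv). When $k=3$, $(T_2,L_3)$ is the only pair $(T_t,L_r)$ with $t<r$, and when $k=2$ there is no such pair. This completes (iii).
\end{proof}

For $k=2$, the theorem allows one tier or two, and with two tiers the abler students are graded by $L_2$ and the others by $T_2$. This is BV's Theorem 1. For larger $k$, part (iii) addresses their concern about ranking rules by leniency. Arbitrary rules cannot be ranked, but of any two rules in an optimal system, one is at least as likely as the other to pass a student, whatever his value.

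The bound $k$ also holds approximately in every large finite population.

\begin{corollary}
Fix $v,\lo,\hi,b,c,\alpha$ and a compact interval $\Theta\subset(0,\alpha)$. There is a constant $C$ such that every finite population with types in $\Theta$, of any size, has a system with at most $k$ schools whose total welfare is within $C$ of the optimum.
\end{corollary}

\begin{proof}
Replace each of the $m$ students by a divisible unit mass of his type. This can only raise optimal welfare. By Theorem \ref{thm:main}, the new optimum is attained with at most $k$ schools, all using cutoff rules.

The fractional assignments of the $m$ students that reproduce these schools' masses and total types form a non-empty polytope, defined by non-negativity and at most $m+2k$ equations. A vertex has at most $m+2k$ positive entries, so it splits at most $2k$ students. Send each of those students wholly to one school. Each school's mass $n$ and total type $S$ change by at most $2k$. Since $V_G$ is concave on $(0,\alpha)$, it is Lipschitz on $\Theta$. So $(n,S)\mapsto nV_G(S/n)$, extended by zero at the origin, is Lipschitz on the cone where $S/n\in\Theta$. The loss is therefore bounded independently of $m$.
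\end{proof}

\section{Three Examples}\label{sec:examples}

In each example there are finitely many types, $c(e)=\kappa e^2/2$ for a fixed large $\kappa$, and $b\to0$. The values and distributions may depend on $b$, with $\delta\to\delta_0>0$. Suppose that $B(G,x)/b\to\Lambda_G(x)$ uniformly on compact subsets of $(0,1)$. Then $\xi=B/\kappa=O(b)$, and so
\begin{equation}\label{eq:limit}
\frac{\kappa}{b\delta_0}V_G(\bar\theta)\longrightarrow\Lambda_G(\bar\theta)
\end{equation}
uniformly over the possible average types.

\subsection{The Bound Is Attained}

\begin{theorem}\label{thm:sharp}
For every $k\ge2$ there is an economy, whose population can be taken finite or divisible, in which every socially optimal school system has exactly $k$ tiers. From lowest to highest, the tiers use the rules $T_2,T_3,\dots,T_k,L_2$.
\end{theorem}

\begin{proof}
Take $\alpha=3/4$, $v_1=0$, $v_{k-1}<1/3$ and $v_k=1$. Let $\hi_1=0$, $\hi_i>0$ for $i\ge2$, and $\hi_k\ge1/2$. Put $\lo_i=b^{i-1}\hi_i$ for $i\ge2$, with the remaining probability on $v_1$. Then \eqref{mlr} holds, and $\delta_0=\sum_i\hi_iv_i\ge\hi_k$. Write $z=\delta_0x$ and define the affine functions
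\[
A_{T_t}(x):=\sum_{i\ge t}\hi_i(v_i-z),\qquad A_{L_t}(x):=z\sum_{i\ge t}\hi_i .
\]
By \eqref{eq:cutoff}, $\Lambda_G\le A_G$ for every cutoff rule, with equality for $T_2,\dots,T_k$ and $L_2$.

The functions $A_{T_k}$ and $A_{L_2}$ cross at $z^*=\hi_k/(1+\hi_k)$, and $v_{k-1}<z^*\le2\delta_0/3$. So $T_t$ is the unique maximizer of $A_G$ when $v_{t-1}<z<\min\{v_t,z^*\}$, and $L_2$ is the unique maximizer when $z>z^*$. Choose a type in $(0,\alpha)$ from each of these $k$ ranges of $x$. Let the population have one student, or a unit mass, of each type.

By \eqref{eq:limit}, and because the $A_G$ are affine, every system of cutoff rules satisfies
\[
\frac{\kappa}{b\delta_0}\sum_sm_sV_{G_s}(\bar\theta_s)\le\int A_{G(j)}(\theta_j)\,dj+o(1),
\]
where $G(j)$ is the rule applied to student $j$ and the error is uniform over systems. Giving each type its own school achieves $\int\max_GA_G(\theta_j)\,dj+o(1)$. So in an optimal system, the mass of students not graded by their type's maximizer tends to zero.

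For small $b$, all $k$ maximizers are therefore used, and the tier using each has an average type close to the corresponding type. No other rule is used, by Theorem \ref{thm:main}(iii) in the divisible case, and because there are only $k$ students in the finite case.
\end{proof}

For $k\ge3$, the second tier in this economy is graded more toughly than the first. So although the rules in use are ordered by leniency, that order need not follow ability.

\subsection{Overlapping Tiers}

Let $k=4$, $\alpha=0.99$, $v=\big(-\tfrac{2}{3b},\,0,\,1,\,1+\tfrac{2}{3b}\big)$, and
\[
\lo=\big(b,\tfrac78\beta,\tfrac18\beta,0\big),\qquad\hi=\big(0,\tfrac18\beta,\tfrac78\beta,b\big).
\]
Then \eqref{mlr} holds. By \eqref{eq:cutoff}, $\Lambda_{T_2}=\Lambda_{L_4}=0$, $\Lambda_{T_4}=\Lambda_{L_2}=2/3$, and
\[
\Lambda_{T_3}(x)=\Lambda_{L_3}(1-x)=\frac{37}{32}-\frac{25x}{16}+\frac{4x}{1+6x}.
\]
Hence $\Lambda_G(x)\le5/4$ for all cutoff rules, with equality only for $T_3$ at $x=1/10$ and for $L_3$ at $x=9/10$.

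Take eighteen students of type $1/20$ and eighteen of type $19/20$, or the corresponding divisible population. Two schools that mix the types in proportions $17:1$ and $1:17$ have average types $1/10$ and $9/10$, so they attain $5/4$ for everyone. By \eqref{eq:limit}, an optimal system must place all but a vanishing mass of students in schools with average types near these two numbers. Both kinds of school occur, as the population average is $1/2$, and both must contain students of each type. For small $b$, then, a lower tier contains students who are abler than some students in a higher tier.

\subsection{Stochastic Dominance Is Not Enough}

Let $v=(0,1,2)$, $\lo=(0.9,\,0,\,0.1)$, $\hi=(0,\,0.9,\,0.1)$ and $\alpha=1/2$. Then $\hi$ first-order stochastically dominates $\lo$, but \eqref{mlr} fails. Consider $x<1/3$, so that $\mu(x)=0.2+0.9x<1/2$.

Step 1 in the proof of Proposition \ref{prop:cutoff} still reduces the maximization of $B$ to the rules $bh$ and $\beta+bh$, where $h=(0,\lambda,1)$. For the latter, $B/b\le0.9\mu/\beta$. For the former, $B/b$ tends uniformly to
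\[
0.9\lambda\Big(1-\mu(x)+\frac1{1+9\lambda x}\Big),
\]
which is increasing in $\lambda$. So $\max_GB(G,x)/b$ and $B(T_2,x)/b$ have the same limit, $0.9\big(1-\mu(x)+1/(1+9x)\big)$, and this limit is strictly convex.

Since $B\le2b$ for every rule, all equilibrium efforts are $O(b)$, and the calculation behind \eqref{eq:limit} applies whichever equilibrium is played. Now take any $n$ students with distinct types in $(0,1/3)$. By Jensen's inequality, for small $b$, giving each his own school with rule $T_2$ beats every system in which two of them share a school. Without \eqref{mlr}, no bound on the number of tiers in terms of $k$ is possible.

\section{Conclusion}\label{sec:conclusion}

With monotone likelihood ratios and a divisible population, the largest number of tiers that an optimal pass/fail system can have is exactly the number of productive values. BV's coarse stratification thus extends beyond the binary case, as does the ranking of schools by leniency. That leniency rises with ability, and that tiers are separated by ability cutoffs, do not extend.

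For finite populations without lotteries and $k\ge4$, we have shown only that the largest number of tiers lies between $k$ and $2k-3$. We have also left aside richer grading scales and students' choice of school.

\section*{Appendix: Proof of Proposition \ref{prop:cross}}

\noindent\underline{\textit{Step 1: Normalization.}}
By Proposition \ref{prop:cutoff}, $p_r(x_0)<p_t(x_0)\le1/2\le p_r(x_1)$, so $x_0<x_1$. Replacing $(\lo,\hi)$ by $(\pi(x_0),\pi(x_1))$ preserves \eqref{mlr}, reparametrizes $[x_0,x_1]$ by $y\in[0,1]$, and multiplies $B$ by $x_1-x_0$. We may thus take $x_0=0$ and $x_1=1$. Both distributions now have full support, so our formulas hold on all of $[0,1]$. Put
\[
u_0:=p_t(0),\qquad u_1:=1-p_r(1),\qquad\Gamma:=1-u_0-u_1,
\]
and, for $i=0,1$,
\[
M_i:=p_t(i)-p_r(i),\qquad a_i:=1-bu_i,\qquad f_i:=f(u_i)=\frac{1-u_i}{a_i}.
\]
Then $0<M_i\le u_i\le1/2$ and $|u_0-u_1|\le\Gamma$. The slopes of $p_t$ and $p_r$ are
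\[
d_0:=\Delta_t=\Gamma+M_1,\qquad d_1:=\Delta_r=\Gamma+M_0 .
\]
Reflection preserves the hypotheses and exchanges the subscripts $0$ and $1$.

We have $B(T_t,0)\ge B(T_r,0)$ and $\E_0[v\mid v\ge v_r]>\E_0[v\mid v\ge v_t]>\mu(0)$. So \eqref{eq:cutoff} gives $d_0/a_0>d_1/(a_0+bM_0)$. This inequality and its reflection read
\begin{equation}\label{eq:M}
\frac{M_0-M_1}{d_0}<\frac{bM_0}{a_0},\qquad\frac{M_1-M_0}{d_1}<\frac{bM_1}{a_1}.
\end{equation}
The quantity $J:=d_0(1-p_r(y))-d_1(1-p_t(y))$ does not depend on $y$. Evaluating it at $y=0$ and using \eqref{eq:M},
\begin{equation}\label{eq:J}
J=d_0M_0-(1-u_0)(M_0-M_1)>\frac{\beta d_0M_0}{a_0}>0 .
\end{equation}

\medskip
\noindent\underline{\textit{Step 2: Reduction to five cases.}}
Split the values into the blocks $\{v<v_t\}$, $\{v_t\le v<v_r\}$ and $\{v\ge v_r\}$. Let $z\in\mathbb{R}^6$ list the conditional mean of $v$ on the first block under $\pi(0)$ and under $\pi(1)$, then the two means on the second block, then the two on the third. By \eqref{eq:gamma},
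\[
z_1\le z_2<z_3\le z_4<z_5\le z_6 .
\]
Hold the probabilities of the blocks fixed. Since $\pi(y)=(1-y)\pi(0)+y\pi(1)$, both $H_t(y)$ and $H_r(y)$ are linear in $z$, and they vanish when $z$ is constant.

For $n=1,\dots,5$, let $z^n$ consist of $n$ zeros followed by ones. Then $z$ is a constant plus a non-negative combination of the $z^n$, with positive weight on $z^2$. Reflection exchanges $z^n$ and $z^{6-n}$, up to a constant. So for expressions that are invariant under reflection, we need only the following three cases:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
 & H_t(y) & H_r(y)\\ \hline
z^2 & d_0 & d_1\dfrac{1-p_t(y)}{1-p_r(y)}=d_0-\dfrac{J}{1-p_r(y)}\\
z^3 & d_0\Big(1-\dfrac{(1-y)M_0}{p_t(y)}\Big) & d_1\Big(1-\dfrac{yM_1}{1-p_r(y)}\Big)\\
z^5 & \dfrac{d_0(1-u_1)y}{p_t(y)} & \dfrac{d_1(1-u_1)y}{p_r(y)}
\end{array}
\]

\medskip
\noindent\underline{\textit{Step 3: The case $\Gamma>0$.}}
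Let $y_0:=M_0/d_1$ and $y_1:=\Gamma/d_0$. Both lie in $(0,1)$, and they satisfy $p_r(y_0)=u_0$ and $1-p_t(y_1)=u_1$. Moreover,
\[
y_0+y_1=1+\Gamma\eta,\qquad\text{where}\quad\eta:=\frac1{d_0}-\frac1{d_1}=\frac{M_0-M_1}{d_0d_1}.
\]
Take the left side of \eqref{eq:chord} minus its right side, for $(G,y)=(T_r,y_0)$ and for $(G,y)=(L_t,y_1)$. By \eqref{eq:cutoff}, these two differences add up to $b\Sigma$, where
\[
\Sigma:=f_0H_r(y_0)+f_1H_t(y_1)-(1-\Gamma\eta)f_0H_t(0)-(1+\Gamma\eta)f_1H_r(1).
\]
It suffices to prove that $\Sigma>0$. Now $\Sigma$ is linear in $z$ and invariant under reflection. Writing $\Sigma^n$ for its value at $z^n$, it is enough to show that $\Sigma^5\ge0$, $\Sigma^2>0$ and $\Sigma^3\ge\Sigma^2$.

\smallskip
\emph{(a) $\Sigma^5\ge0$.} From the table,
\[
\Sigma^5=\frac{f_0M_0(1-u_1)}{u_0}-f_1(M_0+\Gamma\eta d_1).
\]
By \eqref{eq:M}, $\eta d_1<bM_0/a_0$. Since $a_0+b\Gamma=a_1+b(1-2u_0)$, we get
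\begin{align*}
\Sigma^5&\ge\frac{M_0(1-u_1)}{u_0a_0a_1}\big[(1-u_0)a_1-u_0(a_0+b\Gamma)\big]\\
&=\frac{M_0(1-u_1)}{u_0a_0a_1}(1-2u_0)(a_1-bu_0)\ge0 .
\end{align*}

\smallskip
\emph{(b) $\Sigma^2>0$.} From the table,
\[
\Sigma^2=J\Big[\frac{(1+\Gamma\eta)f_1}{u_1}-\frac1{a_0}\Big]-\Gamma\eta d_0(f_1-f_0).
\]
Let $\tau:=(u_0-u_1)/\Gamma\in[-1,1]$. We have $f_1-f_0=\beta\tau\Gamma/(a_0a_1)$ and $(1-u_1)a_0-u_1a_1=\Gamma(a_1+\beta\tau)$. Hence
\begin{equation}\label{eq:S2}
\frac{a_0a_1u_1}{\Gamma}\,\Sigma^2=JQ-\beta\tau\eta\Gamma d_0u_1,\qquad Q:=a_1+\beta\tau+\eta(1-u_1)a_0 .
\end{equation}
Note that $a_1+\beta\tau\ge a_1-\beta=b(1-u_1)>0$.

If $\eta\ge0$ and $\tau\le0$, the right side of \eqref{eq:S2} is at least $JQ>0$.

If $\eta\ge0$ and $\tau>0$, then $\Gamma\le d_1$, \eqref{eq:M} and \eqref{eq:J} give
\[
\beta\tau\eta\Gamma d_0u_1\le\beta(\eta d_1)d_0u_1<bu_1\frac{\beta d_0M_0}{a_0}<bu_1J<a_1J\le JQ .
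\]

If $\eta<0$, put $\nu:=-\eta$. By \eqref{eq:M}, $\nu d_0<bM_1/a_1$. Using $M_1=d_0-\Gamma$ and then $M_1\le u_1\le1/2$, this yields
\[
b-\nu a_1>\frac{b\Gamma}{d_0},\qquad 1-\nu d_0>\frac{1-2bu_1}{a_1}\ge\frac{\beta}{a_1}.
\]
As $a_0\le a_1+b\Gamma$, it follows that
\[
Q\ge(1-u_1)(b-\nu a_1-\nu b\Gamma)>(1-u_1)\frac{b\Gamma}{d_0}(1-\nu d_0)>(1-u_1)\frac{b\beta\Gamma}{a_1d_0}.
\]
Also $M_1>M_0$ and $1-u_0\ge d_0$, so the equality in \eqref{eq:J} gives $J\ge d_0M_1$. Therefore
\[
JQ>(1-u_1)\beta\Gamma\frac{bM_1}{a_1}>u_1\beta\Gamma\nu d_0\ge\beta\tau\eta\Gamma d_0u_1 .
\]
Thus $\Sigma^2>0$ in all cases.

\smallskip
\emph{(c) $\Sigma^3\ge\Sigma^2$.} Passing from $z^2$ to $z^3$ lowers $H_t(y)$ by $d_0(1-y)M_0/p_t(y)$ and raises $H_r(y)$ by $d_1(1-y)M_0/(1-p_r(y))$. So
\[
\Sigma^3-\Sigma^2=M_0\Big[\frac{\Gamma}{a_0}-\frac{M_1}{a_1}+(1-\Gamma\eta)d_0\frac{f_0}{u_0}\Big].
\]
This is non-negative, because
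\[
(1-\Gamma\eta)d_0=M_1+\frac{\Gamma d_0}{d_1}\ge M_1,\qquad\frac{f_0}{u_0}\ge2f(1/2)=\frac1{1-b/2}\ge\frac1{a_1}.
\]

\medskip
\noindent\underline{\textit{Step 4: The case $\Gamma=0$.}}
Here $u_0=u_1=1/2$, so $B(L_t,0)=B(T_t,0)$ and $B(T_r,1)=B(L_r,1)$. Suppose the proposition fails. Then $B(L_t,\cdot)$ and $B(T_r,\cdot)$ lie weakly below the affine function on the right side of \eqref{eq:chord}, and they touch it at $y=0$ and $y=1$ respectively. Hence $\partial_yB(L_t,0)\le\partial_yB(T_r,1)$. In \eqref{eq:cutoff}, the factor $f(1-p_t(y))$ has a positive derivative and $f(p_r(y))$ has a negative one, and both equal $f(1/2)$ at the points concerned. It follows that $H_t'(0)<H_r'(1)$.

However, $H_t'(0)-H_r'(1)$ is linear in $z$ and invariant under reflection. It is non-negative at $z^2$ and $z^3$, where the table shows that $H_t$ is non-decreasing and $H_r$ is non-increasing. At $z^5$ it equals $d_0-d_1(1-2d_1)$. Since now $M_0=d_1$ and $M_1=d_0$, the inequality $J>0$ says that $d_0>d_1/(1+2d_1)$, and $d_1/(1+2d_1)\ge d_1(1-2d_1)$. So $H_t'(0)\ge H_r'(1)$, a contradiction. \qed

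\end{document}
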